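\documentclass[a4paper]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\def\hh{\mathcal{H}}
\def\hb{\mathcal{B}}
\def\hc{\mathcal{C}}
\def\hd{\mathcal{D}}
\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}
\def\hhn{\mathcal{N}}
\def\hht{\mathcal{T}}
\def\hext{\mathcal{H}_{ext}}
\def\hn{\mathbb{N}}
\def\hz{\mathbb{Z}}
\def\oX{\overline{X}}
\def\oY{\overline{Y}}

\begin{document}

\title{A short proof of the minimum degree threshold for\\
Hamilton $(\ell,k-\ell)$-cycles in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k/2\leq \ell\leq k-1$. A Hamilton $(\ell,k-\ell)$-cycle in a $k$-uniform
hypergraph is a cyclically ordered partition of the vertex set into blocks, of
sizes alternately $\ell$ and $k-\ell$, in which any two consecutive blocks form
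an edge. Wang and You found the exact minimum $\ell$-degree that forces such a
cycle when $k\geq 7$ and the number of vertices is a large multiple of $k$. We
give a short proof of their theorem that uses neither regularity nor
absorption. The proof works for all $k\geq 5$.
\end{abstract}

\section{Introduction}

\subsection{Background}

How large must the degrees of a graph or hypergraph be to force a given
spanning structure? The model answer is Dirac's theorem \cite{Dirac}: a graph
on $n\geq 3$ vertices with minimum degree at least $n/2$ is Hamiltonian. Exact
answers for hypergraphs usually need much longer proofs. This paper treats a
case in which most of the work can be done in an ordinary bipartite graph.

A {\it $k$-graph} on an $n$-set $V$ is a family $\hh\subseteq\binom{V}{k}$,
whose members are called edges. The {\it link} of a set $S$ with $|S|<k$ is
$\hhn_\hh(S)=\{e\setminus S\colon S\subset e\in\hh\}$, and its {\it degree} is
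$\deg_\hh(S)=|\hhn_\hh(S)|$. We write $\delta_\ell(\hh)$ for the smallest
degree of an $\ell$-set.

R\"odl, Ruci\'nski and Szemer\'edi used the absorbing method to show that
$\delta_{k-1}(\hh)\geq n/2+o(n)$ forces a tight Hamilton cycle \cite{RRS08},
and to find the exact $(k-1)$-degree threshold for perfect matchings
\cite{RRS09}. Treglown and Zhao \cite{TZ1,TZ2} extended the second result to
$\ell$-degrees for all $\ell\geq k/2$.

Let $n=kt$. A {\it Hamilton $(\ell,k-\ell)$-cycle} of $\hh$ is a cyclic
sequence $L_1,R_1,\ldots,L_t,R_t$ of sets that partition $V$, such that
$|L_i|=\ell$, $|R_i|=k-\ell$, and the union of any two consecutive sets is an
edge. Wang \cite{Wang} introduced these cycles and found their $\ell$-degree
threshold asymptotically for $\ell\geq k/2$. The exact threshold is due to
H\`an, Han and Zhao \cite{HHZ} for $\ell=k/2\geq 3$, and to Wang and You
\cite{WY} for all $\ell\geq k/2$ and $k\geq 7$.

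\subsection{Main result and the related construction}

For $A\subseteq V$ and $\eta\in\{0,1\}$, define the {\it parity $k$-graph}
\[
\hb(A,\eta)=\Big\{e\in\binom{V}{k}\colon |e\cap A|\equiv\eta \pmod 2\Big\}.
\]
Let $\hext(n,k)$ consist of the parity $k$-graphs with
$|A|\not\equiv\eta n/k\pmod 2$, and put
\[
\delta(n,k,\ell)=\max_{\hb\in\hext(n,k)}\delta_\ell(\hb).
\]
A perfect matching in $\hb(A,\eta)$ would give $|A|\equiv\eta n/k\pmod 2$, so
the members of $\hext(n,k)$ have none.

\begin{thm}[Treglown and Zhao \cite{TZ1,TZ2}]\label{thm-TZ}
Let $k\geq 3$ and $k/2\leq\ell\leq k-1$, and let $n\in k\hn$ be sufficiently
large. Every $n$-vertex $k$-graph $\hh$ with
$\delta_\ell(\hh)>\delta(n,k,\ell)$ has a perfect matching.
\end{thm}

Our aim is a short proof of the following result. For $k\geq 7$ it is the main
theorem of Wang and You \cite{WY}.

\begin{thm}[Main Result]\label{thm-main}
Let $k\geq 5$ and $k/2\leq\ell\leq k-1$, and let $n\in k\hn$ be sufficiently
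large. Every $n$-vertex $k$-graph $\hh$ with
$\delta_\ell(\hh)>\delta(n,k,\ell)$ has a Hamilton $(\ell,k-\ell)$-cycle.
\end{thm}

The edges $L_i\cup R_i$ of such a cycle form a perfect matching, so the degree
condition cannot be weakened. We do not use Theorem \ref{thm-TZ}, and therefore
also obtain a new proof of it for $k\geq 5$.

Only the leading term of $\delta(n,k,\ell)$ has to be computed. For fixed
$j\geq 1$, the proportion of $j$-sets that meet $A$ in an even number of
vertices is
\begin{equation}\label{eq-parity}
\frac12+\frac12\Big(1-\frac{2|A|}{n}\Big)^j+o(1).
\end{equation}
Taking $\eta=0$ and $|A|=n/2+O(1)$ odd, we get
\begin{equation}\label{eq-half}
\delta(n,k,\ell)\geq\Big(\frac12-o(1)\Big)\binom{n-\ell}{k-\ell}.
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}}

From now on $k$ and $\ell$ are fixed, with $k/2\leq\ell\leq k-1$, and $\hh$
stands for a sequence of $k$-graphs whose orders $n\in k\hn$ tend to infinity.
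We call $\hh$ {\it extremal} if $|\hh|=(1/2+o(1))\binom nk$ and
$|\hh\triangle\hb|=o(n^k)$ for some sequence $\hb$ of parity $k$-graphs. As in
\cite{TZ1,TZ2,HHZ,WY}, the proof has two parts.

\begin{thm}[Extremal Case]\label{thm-extr}
Let $k\geq 5$. If $\hh$ is extremal and $\delta_\ell(\hh)>\delta(n,k,\ell)$,
then $\hh$ has a Hamilton $(\ell,k-\ell)$-cycle for all large $n$.
\end{thm}

\begin{thm}[Non-extremal Case]\label{thm-nonextr}
Let $k\geq 3$. If $\delta_\ell(\hh)\geq(1/2-o(1))\binom{n-\ell}{k-\ell}$ and no
member of the sequence $\hh$ has a Hamilton $(\ell,k-\ell)$-cycle, then $\hh$
is extremal.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Otherwise there is a sequence of counterexamples with $n\to\infty$. It is
extremal by \eqref{eq-half} and Theorem \ref{thm-nonextr}, and this contradicts
Theorem \ref{thm-extr}.
\end{proof}

In \cite{WY}, the non-extremal case rests on connecting, reservoir, absorbing
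and path-cover lemmas. These in turn need the weak regularity lemma, a theorem
on almost perfect matchings and structural lemmas from \cite{TZ2}. We use none
of them. Instead we return to the method of Wang \cite{Wang}, who cut $V$ into
random blocks and looked for a Hamilton cycle in the bipartite graph on the
blocks; see \cite{FrKr,FKS} for earlier reductions of this kind. The new point
is that the failure of this method already determines $\hh$ approximately. The
bipartite graph must have a large hole, and two applications of one elementary
lemma on symmetric functions turn this hole into a parity $k$-graph.

In the extremal case we follow \cite{HHZ,WY} in using short paths to correct
the parity and to cover the atypical vertices. A single application of the
local lemma then joins these paths and completes the cycle. This replaces the
decomposition into $k$-partite $k$-graphs and the induction on $k$ in
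\cite{WY}.

\subsection{Preliminaries and notation}

Put $r=k-\ell$ and $t=n/k$. Thus $1\leq r\leq\ell$, and $\ell\geq 2$ since
$k\geq 3$. The {\it density} of a family $\hf$ of $j$-sets is
$\mu(\hf)=|\hf|/\binom nj$, and $\hhn(S)$ means $\hhn_\hh(S)$. ``Almost all''
means all but a proportion $o(1)$, and ``whp'' means with probability $1-o(1)$.
All error terms are uniform over the sets and vertices concerned, and $n$ is
assumed large.

In any $k$-graph, if $|S|\leq\ell$, then $\deg(S)/\binom{n-|S|}{k-|S|}$ is the
average of $\deg(L)/\binom{n-\ell}{r}$ over the $\ell$-sets $L\supseteq S$.
Hence, under the hypotheses of Theorem \ref{thm-extr} or Theorem
\ref{thm-nonextr},
\begin{equation}\label{eq-deg}
\mu(\hhn(S))\geq 1/2-o(1)\qquad\mbox{whenever } 0\leq |S|\leq\ell .
\end{equation}

We quote three general tools: a concentration inequality, a bound on families
with a forbidden intersection size, and a form of the local lemma.

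\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thm-FK}
Let $\hf\subseteq\binom Vj$ and $n\geq jt$. Choose $t$ pairwise disjoint
$j$-sets uniformly at random, and let $\xi$ be the number of them in $\hf$.
Then $\Pr(|\xi-\mu(\hf)t|\geq 2\lambda\sqrt t)\leq 2e^{-\lambda^2/2}$ for every
$\lambda>0$.
\end{thm}

\begin{thm}[Frankl and F\"uredi \cite{FF}]\label{thm-FF}
Fix $1\leq s<j$. If no two members of $\hf\subseteq\binom Vj$ share exactly $s$
vertices, then $|\hf|=O(n^{\max\{s,\,j-s-1\}})$.
\end{thm}

The third tool is the lopsided local lemma of Erd\H os and Spencer \cite{ES},
in the setting of Lu and Sz\'ekely \cite{LS}. Let $P=P_1\cup P_2$ and
$U=U_1\cup U_2$ be partitions of finite sets with $|P_i|=|U_i|$, and let
$\sigma\colon P\to U$ be a uniformly random bijection with $\sigma(P_i)=U_i$
for $i=1,2$. A {\it pattern} is an injection from a non-empty subset of $P$ to
$U$ that maps elements of $P_i$ into $U_i$. Its {\it weight} is the probability
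that $\sigma$ extends it. Two patterns {\it meet} if their domains intersect or
their images intersect. In particular, every pattern meets itself.

\begin{thm}[{see \cite[Lemma 2.1 and Theorem 2.2]{KSV}}]\label{thm-LLL}
Let $\hht$ be a family of patterns. Suppose that, for each $\tau\in\hht$, the
members of $\hht$ that meet $\tau$ have total weight at most $1/4$. Then with
positive probability $\sigma$ extends no member of $\hht$.
\end{thm}

Section \ref{sec-nonextr} proves Theorem \ref{thm-nonextr}, and Section
\ref{sec-extr} proves Theorem \ref{thm-extr}.

\section{Non-extremal Case}\label{sec-nonextr}

We need two lemmas, which are proved at the end of the section. Call a
bipartite graph with equal parts {\it saturated} if it has no Hamilton cycle,
but adding any missing edge between the parts creates one.

\begin{lem}[Hole Lemma]\label{lem-hole}
Let $G$ be a saturated bipartite graph with parts of size $t\geq 2$.
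\begin{itemize}
\item[(i)] If $x,y$ lie in different parts and $\deg(x)+\deg(y)>t$, then $xy$
is an edge.
\item[(ii)] If $m\geq 0$ and all degrees are at least $t/2-m$, then there are
sets $X$ and $Y$, one in each part and each of size at least $t/2-3m-1$, with
no edge between them.
\end{itemize}
\end{lem}

We regard a function on $m$-sets as a symmetric function on $V^m$, with value
$0$ on the $o(n^m)$ tuples that have a repeated entry.

\begin{lem}[Additivity Lemma]\label{lem-add}
Fix integers $1\leq a<m$ and an abelian group $\Gamma$. Let
$h\colon V^m\to\Gamma$ be symmetric. Suppose that there are $\Gamma$-valued
functions $\phi,\psi$ with
\[
h(x_1,\ldots,x_m)=\phi(x_1,\ldots,x_a)+\psi(x_{a+1},\ldots,x_m)
\]
for almost all tuples. Then there are $g\in\Gamma$ and $u\colon V\to h(V^m)$
such that, for almost all tuples,
\[
h(x_1,\ldots,x_m)=g+u(x_1)+\cdots+u(x_m).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-nonextr}]
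A {\it block partition} is a partition of $V$ into {\it $L$-blocks}
$L_1,\ldots,L_t$ of size $\ell$ and {\it $R$-blocks} $R_1,\ldots,R_t$ of size
$r$. Its {\it block graph} is the bipartite graph that joins $L_i$ to $R_j$
when $L_i\cup R_j\in\hh$. By assumption, no block graph is Hamiltonian.

Choose a block partition uniformly at random, and let $G$ be its block graph.
Say that the partition {\it samples} a family $\hf$ of $\ell$-sets if the
number of $L$-blocks in $\hf$ is within $2t^{3/4}$ of $\mu(\hf)t$. We use the
same word for families of $r$-sets and the $R$-blocks. By Theorem \ref{thm-FK}
with $\lambda=t^{1/4}$, any $n^{O(1)}$ families fixed in advance are whp all
sampled. In particular, whp
\begin{itemize}
\item[(a)] the link of every $\ell$-set and of every $r$-set is sampled,
whether or not that set is a block.
\end{itemize}

By (a) and \eqref{eq-deg}, all degrees in $G$ are at least $(1/2-o(1))t$. Add
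edges until the graph is saturated, and apply Lemma \ref{lem-hole}(ii). We get
a set $X$ of $L$-blocks and a set $Y$ of $R$-blocks, each of size at least
$(1/2-o(1))t$, with no edge of $G$ between them. Let $\oX$ and $\oY$ consist of
the other $L$-blocks and $R$-blocks. The neighbours of a block in $X$ all lie
in $\oY$, and those of a block in $Y$ all lie in $\oX$. So the degree bound
gives
\begin{itemize}
\item[(b)] $|X|,|Y|=(1/2+o(1))t$, no pair in $X\times Y$ is an edge of $G$, and
all but $o(t^2)$ pairs in $(X\times\oY)\cup(\oX\times Y)$ are edges of $G$.
\end{itemize}
The next claim will show that $\oX\times\oY$ contains few edges.

\begin{claim}\label{claim-density}
$\mu(\hh)=1/2+o(1)$.
\end{claim}

\begin{proof}
Suppose not. By \eqref{eq-deg}, we may pass to a subsequence on which
$\mu(\hh)\geq 1/2+2c$ for a constant $c>0$. Define
\begin{align*}
\hd&=\Big\{R\in\binom Vr\colon \mu(\hhn(R))\geq \frac12+c\Big\},\\
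\hf&=\Big\{L\in\binom V\ell\colon \mu(\hhn(L)\cup\hd)\geq\frac12+\frac c2\Big\}.
\end{align*}
The average of $\mu(\hhn(R))$ is $\mu(\hh)-o(1)$, and it is at most
$1/2+c+\mu(\hd)/2$. Hence $\mu(\hd)\geq c$. Call the partition {\it typical} if
it satisfies (a), and so (b), and also samples $\hd$, $\hf$ and
$\hhn(L)\cup\hd$ for every $\ell$-set $L$. It is typical whp.

\smallskip
{\bf Step 1.} {\it We have $\mu(\hf)=1/2+o(1)$.}

Take a typical partition. A block in $Y$ has degree at most $|\oX|$, so by (a)
it is not in $\hd$. If $L\in X$, then all $R$-blocks in $\hhn(L)\cup\hd$
therefore lie in $\oY$, and $L\notin\hf$. On the other hand, all but $o(t)$
blocks $L\in\oX$ have $(1/2-o(1))t$ neighbours in $Y$. For these $L$, the
family $\hhn(L)\cup\hd$ contains at least $(1/2+c-o(1))t$ $R$-blocks, and so
$L\in\hf$. Thus $\hf$ contains $(1/2+o(1))t$ $L$-blocks. As $\hf$ is sampled,
Step 1 follows.

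\smallskip
Let $f$ be the indicator function of $\hf$. For a $2\ell$-set $Z$, let $h(Z)$
be the maximum of $f(L)+f(L')$ over all splittings of $Z$ into two $\ell$-sets
$L,L'$. Call a pair $(L,L')$ of disjoint $\ell$-sets {\it improvable} if
$f(L)+f(L')<h(L\cup L')$.

\smallskip
{\bf Step 2.} {\it The proportion of improvable pairs is $o(1)$.}

Fix $0<\gamma\leq c/5$. Suppose that in some typical partition at least
$\gamma t$ of the pairs $(L_1,L_2),(L_3,L_4),\ldots$ are improvable. Replace
$\lceil\gamma t\rceil$ of them by optimal splittings of their unions. Now at
least $(1/2+\gamma-o(1))t$ $L$-blocks lie in $\hf$. The $R$-blocks are
unchanged, so by (a) every $L$-block of the new partition has degree at least
$(1/2-o(1))t$. The degree of each $R$-block has dropped by at most
$2\gamma t+2$.

Extend the new block graph to a saturated graph $G^*$, and apply Lemma
\ref{lem-hole}(i) three times in $G^*$.
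\begin{itemize}
\item Each $R$-block in $\hd$ has degree at least $(1/2+c-2\gamma-o(1))t$, so
it is adjacent to all $L$-blocks.
\item Hence each $L$-block $L\in\hf$ is adjacent to all $R$-blocks in
$\hhn(L)\cup\hd$, and has degree at least $(1/2+c/2-o(1))t$. Since
$c/2>2\gamma$, it is adjacent to all $R$-blocks.
\item Hence each $R$-block has degree at least $(1/2+\gamma-o(1))t$, so it is
adjacent to all $L$-blocks.
\end{itemize}
Thus $G^*$ is a complete bipartite graph and is Hamiltonian, a contradiction.

So whp fewer than $\gamma t$ of the $\lfloor t/2\rfloor$ pairs
$(L_{2i-1},L_{2i})$ are improvable. Each of them is a uniformly random pair of
disjoint $\ell$-sets. Taking expectations, the proportion of improvable pairs
is at most $2\gamma+o(1)$. Since $\gamma$ can be arbitrarily small, Step 2
follows.

\smallskip
{\bf Step 3.} {\it The contradiction.}

By Step 2, $h(L\cup L')=f(L)+f(L')$ for almost all $L,L'$. Lemma \ref{lem-add}
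with $\Gamma=\hz$ gives $g\in\hz$ and $u\colon V\to\{0,1,2\}$ such that
$h(x_1,\ldots,x_{2\ell})=g+\sum_i u(x_i)$ for almost all tuples. By Step 1, $h$
takes each of the values $0$ and $2$ on a proportion $1/4+o(1)$ of the tuples.
So $u$ differs from its most common value on $\Omega(n)$ vertices, and there
are two values $\alpha\neq\beta$ that $u$ takes $\Omega(n)$ times each. For
every $0\leq j\leq 2\ell$, there are then $\Omega(n^{2\ell})$ tuples with
$\sum_iu(x_i)=j\alpha+(2\ell-j)\beta$. Hence $h$ takes at least
$2\ell+1\geq 5$ different values. But its values lie in $\{0,1,2\}$.
\end{proof}

By Claim \ref{claim-density}, the expected number of edges of $G$ is
$\mu(\hh)t^2=(1/2+o(1))t^2$. By (b), whp $G$ has $(1/2+o(1))t^2$ edges outside
$\oX\times\oY$. Markov's inequality now shows that whp it has only $o(t^2)$
edges inside $\oX\times\oY$.

Let $\chi$ be the indicator function of $\hh$, with values in $\hz_2$. We have
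shown that whp $\chi(L\cup R)={\bf 1}_X(L)+{\bf 1}_Y(R)$ for all but $o(t^2)$
pairs of an $L$-block $L$ and an $R$-block $R$. Therefore whp
\begin{equation}\label{eq-square}
\chi(L\cup R)=\chi(L\cup R')+\chi(L'\cup R)+\chi(L'\cup R')
\end{equation}
for all but $o(t^4)$ choices of $L$-blocks $L,L'$ and $R$-blocks $R,R'$. By
symmetry, \eqref{eq-square} holds whp for $(L,L',R,R')=(L_1,L_2,R_1,R_2)$. In
other words, it holds for almost all quadruples of disjoint sets of these
sizes.

Fix $L',R'$ such that \eqref{eq-square} holds for almost all $L,R$. Lemma
\ref{lem-add} with $\Gamma=\hz_2$ gives $g\in\hz_2$ and $u\colon V\to\hz_2$
such that $\chi(e)=g+\sum_{x\in e}u(x)$ for almost all $k$-sets $e$. With
$A=u^{-1}(1)$, this says that $|\hh\triangle\hb(A,1-g)|=o(n^k)$. Together with
Claim \ref{claim-density}, it shows that $\hh$ is extremal.
\end{proof}

\subsection{Proof of the Hole Lemma}

Part (i) is the classical observation behind the Moon--Moser theorem \cite{MM}
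and the closure method \cite{BC}. Part (ii) uses the successor argument of
Chv\'atal and Erd\H os \cite{CE}. For other results that link such holes to
Hamiltonicity, see \cite{MY}.

Let $x,y$ be non-adjacent vertices in different parts. Such a pair exists
because $G$ is not Hamiltonian. Since $G$ is saturated, it has a Hamilton path
$x_1y_1x_2y_2\cdots x_ty_t$ with $x_1=x$ and $y_t=y$. Put
\[
I=\{i\colon x_1y_i\in G\},\qquad J=\{j\colon x_jy_t\in G\}.
\]
Below, dots indicate segments of this path, traversed in either direction. If
$i\in I\cap J$, then $x_1\cdots x_i\,y_t\cdots y_i\,x_1$ is a Hamilton cycle.
So $I\cap J=\emptyset$ and $\deg(x)+\deg(y)\leq t$, which proves (i). For (ii)
there are two cases.

\smallskip
{\bf Case 1.} $i<j$ for all $i\in I$ and $j\in J$.

An edge $x_iy_j$ with $i\in I$ and $j\in J$ would give the Hamilton cycle
\[
x_i\cdots x_1\,y_i\cdots x_j\,y_t\cdots y_j\,x_i .
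\]
So we may take $X=\{x_i\colon i\in I\}$ and $Y=\{y_j\colon j\in J\}$.

\smallskip
{\bf Case 2.} $j<i$ for some $i\in I$ and $j\in J$.

Choose such a pair with $i-j$ minimal. No index strictly between $j$ and $i$
lies in $I\cup J$, and $|I\cup J|\geq t-2m$. Hence $i-j\leq 2m+1$. The cycle
$C=x_1\cdots x_j\,y_t\cdots y_i\,x_1$ covers all vertices except those of the
path $Q=y_j\cdots x_i$, which has $i-j$ vertices in each part. So each of $x_i$
and $y_j$ has at least $t/2-3m-1$ neighbours on $C$.

Orient $C$, write $v^+$ for the successor of $v$, and put
\[
X=\{v^+\colon v\in V(C),\ vx_i\in G\},\qquad
Y=\{w^+\colon w\in V(C),\ wy_j\in G\}.
\]
These sets lie in different parts. Suppose that $v^+\in X$ is adjacent to
$w^+\in Y$. Deleting $vv^+$ and $ww^+$ from $C$ and then adding $v^+w^+$ gives
a path from $v$ to $w$ through all of $V(C)$. Together with $Q$, $vx_i$ and
$wy_j$, it forms a Hamilton cycle, a contradiction. \qed

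\subsection{Proof of the Additivity Lemma}

The argument is in the spirit of direct sum testing; see for example
\cite{DDGKS}. All variables below are independent and uniformly random, and
each displayed equality holds whp.

Let $x,y,z,z'\in V$ and $Z\in V^{m-2}$. The function $\phi$ does not depend on
the last coordinate, and $\psi$ does not depend on the first. So four
applications of the hypothesis give
\[
h(x,Z,z)-h(y,Z,z)=h(x,Z,z')-h(y,Z,z').
\]
Thus, for $S\in V^{m-1}$, the difference $h(x,S)-h(y,S)$ is whp unchanged when
the last coordinate of $S$ is resampled. Since $h$ is symmetric, the same is
true for every coordinate of $S$. Resampling them one after another, we get
\[
h(x,S)-h(y,S)=h(x,T)-h(y,T)\qquad (S,T\in V^{m-1}).
\]
Now change $x_1,\ldots,x_m$ into $y_1,\ldots,y_m$ one entry at a time, and
apply this equality at each step. By symmetry again,
\[
h(x_1,\ldots,x_m)-h(y_1,\ldots,y_m)=\sum_{i=1}^m\big(h(x_i,T)-h(y_i,T)\big).
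\]
Fix $y_1,\ldots,y_m$ and $T$ such that this holds for almost all
$(x_1,\ldots,x_m)$. Then $u(x)=h(x,T)$ and $g=h(y_1,\ldots,y_m)-\sum_iu(y_i)$
are as required. \qed

\section{Extremal Case -- Proof of Theorem \ref{thm-extr}}\label{sec-extr}

Let $k\geq 5$ and let $\hh$ satisfy the hypotheses of Theorem \ref{thm-extr}.
Choose a parity $k$-graph $\hb=\hb(A,\eta)$ that minimises
$|\hh\triangle\hb|$, and put $B=V\setminus A$. Then $|\hh\triangle\hb|=o(n^k)$
and $\mu(\hb)=1/2+o(1)$. Using \eqref{eq-parity} twice, we obtain
\begin{equation}\label{eq-balanced}
|A|,|B|=(1/2+o(1))n,\qquad \mu(\hhn_\hb(S))=1/2+o(1)\quad\mbox{for }|S|<k.
\end{equation}
Moving a vertex $v$ to the other side of the partition $A\cup B$ complements
its link in $\hb$ and changes nothing else. By minimality,
$\deg_{\hh\triangle\hb}(v)\leq\frac12\binom{n-1}{k-1}$. Since
$2\deg_{\hh\cap\hb}(v)=\deg_\hh(v)+\deg_\hb(v)-\deg_{\hh\triangle\hb}(v)$, it
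follows from \eqref{eq-deg} and \eqref{eq-balanced} that
\begin{equation}\label{eq-quarter}
\mu(\hhn_{\hh\cap\hb}(v))\geq 1/4-o(1)\qquad\mbox{for every } v\in V.
\end{equation}

Put $\epsilon=1/(8k\cdot 3^{k+1})$. Call a vertex or set $S$ {\it good} if
$\deg_{\hb\setminus\hh}(S)\leq\epsilon\binom{n-|S|}{k-|S|}$, and {\it bad}
otherwise. As $|\hb\setminus\hh|=o(n^k)$, there are only $o(n)$ bad vertices
and $o(n^r)$ bad $r$-sets.

The {\it parity} of a set $S$ is $|S\cap A|$ modulo $2$; all parities and
congruences below are taken modulo $2$. For $q\in\{0,1\}$, a {\it $q$-path} is
a sequence $R_0L_1R_1\cdots L_sR_s$ of disjoint sets, called its blocks, with
the following properties:
\begin{itemize}
\item $s\geq 1$, $|L_i|=\ell$ and $|R_i|=r$;
\item any two consecutive blocks form an edge of $\hh$;
\item the {\it ends} $R_0$ and $R_s$ are good and have parity $q$.
\end{itemize}
A block $R_i$ is {\it regular} if it has parity $q$, and a block $L_i$ is
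{\it regular} if it has parity $\eta-q$. All other blocks are
{\it irregular}.

The first lemma deals with the parity obstacle and the bad vertices, and the
second completes the cycle.

\begin{lem}\label{lem-paths}
For some $q\in\{0,1\}$ there is a family of vertex-disjoint $q$-paths, possibly
empty, such that
\begin{itemize}
\item[(i)] the set $W$ of covered vertices has size $o(n)$ and contains every
bad vertex;
\item[(ii)] the total number of irregular blocks is congruent to $|A|-\eta t$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem-complete}
Every family of vertex-disjoint $q$-paths that satisfies (i) and (ii) extends
to a Hamilton $(\ell,k-\ell)$-cycle of $\hh$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-extr}]
Apply Lemma \ref{lem-complete} to the family given by Lemma \ref{lem-paths}.
\end{proof}

\subsection{Proof of Lemma \ref{lem-paths}}

An $r$-set meets only $O(n^{r-1})$ others, so any family of $\Omega(n^r)$
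$r$-sets has two disjoint members. We use this twice.

We first arrange (ii). If $|A|-\eta t$ is even, take $q=0$ and start with no
paths. Otherwise $\hb\in\hext(n,k)$, and so
$\delta_\ell(\hh)>\delta_\ell(\hb)$. We then find, for some $q$, one short
$q$-path with an odd number of irregular blocks. The case distinction is
adapted from \cite{WY}, and the use of Theorem \ref{thm-FF} is due to H\`an,
Han and Zhao \cite{HHZ}.

\smallskip
{\bf Case 1.} Some $\ell$-set $L$ is bad.

By \eqref{eq-deg} and \eqref{eq-balanced},
\[
\deg_{\hh\setminus\hb}(L)=\deg_\hh(L)-\deg_\hb(L)+\deg_{\hb\setminus\hh}(L)
\geq(\epsilon-o(1))\binom nr .
\]
So $\hhn_{\hh\setminus\hb}(L)$ contains two disjoint good sets $R,R'$. They
have the same parity $q$, and $RLR'$ is a $q$-path whose only irregular block
is $L$.

\smallskip
{\bf Case 2.} Every $\ell$-set is good.

By averaging, every $r$-set is good too. The degree of an $\ell$-set $L$ in
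$\hb$ depends only on $|L\cap A|$, which we call the {\it type} of $L$. Let $j$
be a type of minimum degree in $\hb$. Since
$\delta_\ell(\hh)>\delta_\ell(\hb)$, each of the $\Omega(n^\ell)$ sets of type
$j$ lies in an edge of $\hh\setminus\hb$. Let $\he$ consist of the edges of
$\hh\setminus\hb$ that contain an $\ell$-set of type $j$. Then
$|\he|=\Omega(n^\ell)$.

We claim that $|e\cap e'|\in\{0,\ell\}$ for some $e,e'\in\he$. If not, then
$\he$ is intersecting, so some vertex $v$ lies in at least $|\he|/k$ of its
edges. Moreover, no two members of $\hhn_\he(v)$ share exactly $\ell-1$
vertices. Theorem \ref{thm-FF} gives
$|\he|=O(n^{\max\{\ell-1,\,r-1\}})=O(n^{\ell-1})$, a contradiction.

If $|e\cap e'|=\ell$, then $e\setminus e'$ and $e'\setminus e$ have the same
parity $q$. The sequence $e\setminus e'$, $e\cap e'$, $e'\setminus e$ is then a
$q$-path with exactly one irregular block.

If $e\cap e'=\emptyset$, split $e=R\cup L$ and $e'=L'\cup R'$ so that $L,L'$
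are $\ell$-sets of type $j$. Both $R$ and $R'$ have parity $q\equiv\eta-j+1$.
The $r$-sets of parity $\eta-j$ that avoid $e\cup e'$ have density
$1/2+o(1)>2\epsilon$. Since $L$ and $L'$ are good, one of them, say $R''$,
forms an edge of $\hh$ with both $L$ and $L'$. Then $RLR''L'R'$ is a $q$-path
whose irregular blocks are $L$, $R''$ and $L'$.

\smallskip
Now $q$ is fixed and (ii) holds. To obtain (i), we cover the remaining bad
vertices one at a time by $q$-paths with three blocks, all regular. This
preserves (ii), and only $o(n)$ vertices are ever covered.

Let $v$ be an uncovered bad vertex. From $\hhn_{\hh\cap\hb}(v)$, discard the
$(k-1)$-sets that contain a covered vertex or a bad $r$-set; these have density
$o(1)$. Also discard those that lie inside $A$ or inside $B$; these have
density at most $2^{2-k}+o(1)\leq 1/8+o(1)$. By \eqref{eq-quarter},
$\Omega(n^{k-1})$ sets $E$ remain.

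Each such $E$ contains some $a\in A$ and some $b\in B$. As $r\leq k-2$, it has
an $r$-subset that contains $a$ but not $b$, and exchanging $a$ for $b$ changes
the parity of this subset. So $E$ contains an $r$-set $R$ of parity $q$. This
set is good, and $L=(E\setminus R)\cup\{v\}$ has parity $\eta-q$. There are at
most $n^{\ell-1}$ possibilities for $L$, so some $L$ arises together with
$\Omega(n^r)$ different sets $R$. Choose two disjoint ones, $R$ and $R'$. Then
$RLR'$ is a $q$-path that covers $v$, avoids the earlier paths and has no
irregular block. \qed

\subsection{Proof of Lemma \ref{lem-complete}}

Take an abstract $(\ell,r)$-cycle $\hc$ on $n$ {\it positions}, and call its
blocks {\it $L$-slots} and {\it $R$-slots}. Place the given paths on disjoint
segments of $\hc$, with their ends in $R$-slots. Call the remaining slots and
positions {\it free}. Apart from the edges of the paths, $\hc$ has at most $2t$
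{\it free edges}, each made of two free slots, and $o(n)$ {\it end edges}, each
made of a free $L$-slot and an end of a path. We must fill the free positions
with $V\setminus W$ so that all these become edges of $\hh$.

\smallskip
{\bf Step 1.} {\it Choosing the positions for $A$.}

We look for a set $P_1$ of $|A\setminus W|$ free positions that meets each free
$R$-slot in a number congruent to $q$, and each free $L$-slot in a number
congruent to $\eta-q$. In a slot of size $j$, the permitted numbers run in
steps of $2$ from a minimum of at most $1$ to a maximum of at least $j-1$. So
the possible totals run in steps of $2$ from a minimum of at most $2t$ to a
maximum of at least $(k-2-o(1))t$. Since $k\geq 5$, we have $2<k/2<k-2$. Hence
$|A\setminus W|=(k/2+o(1))t$ lies in this range.

It remains to check its parity. Suppose that the paths occupy $t_L$ $L$-slots
and $t_R$ $R$-slots. By (ii),
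$|A\cap W|\equiv(\eta-q)t_L+qt_R+|A|-\eta t$, and therefore
\[
|A\setminus W|\equiv(\eta-q)(t-t_L)+q(t-t_R).
\]
This is the parity of the possible totals, so $P_1$ exists.

\smallskip
{\bf Step 2.} {\it Filling the positions at random.}

Let $P_2$ be the set of the other free positions. Let $\sigma$ be a uniformly
random bijection that maps $P_1$ onto $A\setminus W$ and $P_2$ onto
$B\setminus W$. The ends of the paths have parity $q$, so by Step 1 every free
edge and every end edge becomes an edge of $\hb$.

Call a pattern {\it forbidden} if its domain is the set of free positions of a
free edge or an end edge, and it turns that edge into a member of
$\hb\setminus\hh$. It suffices to find $\sigma$ that extends no forbidden
pattern. By \eqref{eq-balanced} and (i), a pattern on $m\leq k$ positions has
weight at most $(3/n)^m$. Fix a vertex $v\notin W$, and recall that $v$ and all
the ends are good.
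\begin{itemize}
\item The forbidden patterns of one free edge have total weight at most
$k!\,|\hb\setminus\hh|(3/n)^k=o(1)$. Those that use $v$ have total weight at
most $k!\,\epsilon\binom{n-1}{k-1}(3/n)^k\leq 3^k\epsilon/t$.
\item The forbidden patterns of one end edge have total weight at most
$\ell!\,\epsilon\binom{n-r}{\ell}(3/n)^\ell\leq 3^k\epsilon$. Those that use
$v$ have total weight at most $\ell n^{\ell-1}(3/n)^\ell=O(1/n)$.
\end{itemize}
Each position lies in two edges of $\hc$, and there are at most $2t$ free edges
and $o(n)$ end edges. So the forbidden patterns that use any one position, or
any one vertex, have total weight at most
\[
2\cdot 3^k\epsilon+o(1)\leq 3^{k+1}\epsilon=\frac1{8k}.
\]
A forbidden pattern uses at most $k$ positions and at most $k$ vertices. Hence
the forbidden patterns that meet it have total weight at most $1/4$. By Theorem
\ref{thm-LLL}, some $\sigma$ extends no forbidden pattern, and this $\sigma$
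completes the paths to a Hamilton $(\ell,k-\ell)$-cycle of $\hh$. \qed

\end{document}
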